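\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Sharp Constants for the Entanglement Gain in Classical Capacity}
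\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quantum channel with input dimension $d_A$ and output dimension $d_B$, we prove that the entanglement-assisted capacity $C_E$ and the unassisted classical capacity $C$ satisfy
\[
C_E\le\min\bigl\{4d_A+6,\ 2d_B^2+2d_B^{3/2}\bigr\}\,C,
\]
and that both leading coefficients are optimal. In particular, the largest factor that entanglement can gain on a $d$-dimensional input lies between $4d-4$ and $4d+6$. The proof combines a representation of the relative entropy by superoperators that are linear in the states with a new quadratic upper bound on the relative entropy.
\end{abstract}

\maketitle

\section{Introduction}

All Hilbert spaces are finite dimensional, and $\log$ is the natural logarithm. We write $\ip HK=\Tr[H^*K]$ for the Hilbert--Schmidt inner product, $\norm{\cdot}_2$ for its norm, $\norm{\cdot}$ for the operator norm, and $H_+$ for the positive part of a Hermitian matrix. Superoperators are ordered as quadratic forms. For $X\ge0$ and $Y>0$, not necessarily normalized, the relative entropy is
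\[
D(X\|Y)=\Tr[X(\log X-\log Y)]-\Tr X+\Tr Y\ge0.
\]
For a channel $\cN$ from $A$ to $B$, the entanglement-assisted capacity is $C_E(\cN)=\max_\rho I(R:B)_\omega$, where $\omega$ arises by applying $\cN$ to a purification of $\rho$ \cite{BSST02}. The unassisted capacity $C(\cN)$ is at least the Holevo information \cite{Holevo98,SW97}, which equals \cite{OPW,SW01}
\begin{equation}\label{eq:radius}
\chi(\cN)=\min_\sigma\max_\rho D(\cN(\rho)\|\sigma).
\end{equation}

Let $\mathsf G(d_A,d_B)$ be the supremum of $C_E/C$ over nonconstant channels with dimensions $d_A,d_B\ge2$. We show (Theorems~\ref{thm:input} and~\ref{thm:output}, Proposition~\ref{prop:lower}) that
\begin{equation}\label{eq:main}
\min\bigl\{4d_A-4,\ 2d_B^2-2d_B\bigr\}
\le\mathsf G(d_A,d_B)
\le\min\bigl\{4d_A+6,\ 2d_B^2+2d_B^{3/2}\bigr\}.
\end{equation}
Thus $\mathsf G=(1+o(1))\min\{4d_A,2d_B^2\}$ whenever both dimensions grow. For an unrestricted output, \eqref{eq:main} determines the largest gain to within an additive $10$. The upper bounds hold with $\chi$ in place of $C$.

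The question of bounding $C_E/C$ goes back to Bennett, Shor, Smolin, and Thapliyal \cite{BSST99,BSST02}. Wolff, Belzig, Christandl, Durhuus, and Tomamichel \cite{Wolff} proved that it is at most $(8+o(1))d_A^2/\log d_A$. The lower bound recorded there is Holevo's $(2+o(1))d_A$, obtained from a depolarizing channel \cite{Holevo02}. They asked whether $O(d_A)$ holds and whether the output dimension alone bounds the ratio; see \cite{Belzig} for a bound of the latter kind on a class of channels. Inequality \eqref{eq:main} answers both questions and identifies the leading constants. It also shows that depolarizing channels miss the largest gain by a factor of two.

Our starting point is the device by which Cheng and Liu \cite{ChengLiu} obtained their sharp tilting inequality. For $X,Y>0$ and $0\le v\le1$, put
\begin{equation}\label{eq:L}
\cL_v(X,Y)(H)=(1-v)XH+vHY,\qquad
\cM(X,Y)=\int_0^1\cL_v(X,Y)^{-1}\dd v.
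\end{equation}
We drop the second argument when it equals the first. Then $\cM(X)$ is the Fr\'echet derivative $\D\log[X]$. Cheng and Liu lift scalar formulas to matrices by applying them to $\Gamma_v=\cL_v(Y)^{-1/2}\cL_v(X)\cL_v(Y)^{-1/2}$ and averaging over $v$. The scalar identity
\[
x\log x-x+1=\int_0^1\frac{(1-u)(x-1)^2}{1-u+ux}\dd u
\]
lifts in this way to\footnote{One may also verify \eqref{eq:lift} directly, for all $X\ge0$ and $Y>0$. It is Taylor's formula for $u\mapsto D((1-u)Y+uX\|Y)$, with $\cM$ substituted for $\D\log$.}
\begin{equation}\label{eq:lift}
D(X\|Y)=\int_0^1\!\!\int_0^1(1-u)\,
\bigl\langle X-Y,\ \cL_v\bigl((1-u)Y+uX\bigr)^{-1}(X-Y)\bigr\rangle\dd v\dd u.
\end{equation}
Unlike $\cM^{-1}$, the superoperator $\cL_v$ is \emph{linear} in the state and separates its left and right actions. Linearity lets us average the denominator in \eqref{eq:lift} over an input ensemble by a third-moment computation. The separation lets us follow the two different Schmidt weights that act on an off-diagonal block of $\omega$.

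As in \cite{Wolff}, we expand $\omega$ in the Schmidt basis and probe its blocks with two-level superpositions. That work uses the bound $D(X\|Y)\le\ip{X-Y}{\cM(Y)(X-Y)}$, which loses a factor of two on the channels that turn out to be extremal. We replace half of $\cM$ by the smaller superoperator $\cL_{1/2}^{-1}$, and this removes the loss.

Section~\ref{sec:block} bounds the mutual information by a sum over blocks, and Section~\ref{sec:ensembles} bounds the blocks by the Holevo information. Sections~\ref{sec:input} and~\ref{sec:output} deduce the two upper bounds. The matching channels are constructed in Section~\ref{sec:lower}.

\section{A quadratic block estimate}\label{sec:block}

For $X,Y>0$, define
\[
\norm H_{X,Y}^2=\ip H{\cM(X,Y)(H)},\qquad
\cQ(X,Y)=\tfrac12\cM(X,Y)+\tfrac12\cL_{1/2}(X,Y)^{-1},
\]
with the abbreviations $\norm H_X$ and $\cQ(X)$ when $Y=X$. Index rows by an eigenbasis of $X$ and columns by an eigenbasis of $Y$. Then $\cM(X,Y)$ and $\cQ(X,Y)$ multiply the entry at eigenvalues $(x,y)$ by
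\[
m(x,y)=\int_0^1\frac{\mathrm dv}{(1-v)x+vy}=\frac{\log x-\log y}{x-y}
\qquad\text{and}\qquad
k(x,y)=\frac{m(x,y)}2+\frac1{x+y},
\]
respectively. By \eqref{eq:L}, both superoperators are homogeneous of degree $-1$ and decrease when $X$ or $Y$ increases. The formulas
\begin{equation}\label{eq:kernels}
m(x,y)=\int_0^\infty\frac{\mathrm du}{(x+u)(y+u)},\qquad
\frac1{x+y}=\int_0^\infty e^{-ux}e^{-uy}\dd u
\end{equation}
show that $m$ and $k$ are positive semidefinite kernels. Hence $\cM(X)$ and $\cQ(X)$ preserve positivity. Both send $X$ to $I$.

Two properties of $\cQ$ drive the argument. They are proved in Appendices~\ref{app:quadratic} and~\ref{app:weights}.

\begin{lemm}[Quadratic entropy bound]\label{lem:quadratic}
For $X\ge0$ and $Y>0$,
\begin{equation}\label{eq:quadratic}
D(X\|Y)\le\ip{X-Y}{\cQ(Y)(X-Y)}.
\end{equation}
\end{lemm}

\begin{lemm}[Removal of weights]\label{lem:weights}
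For $X,Y>0$ and numbers $r,s>0$,
\begin{equation}\label{eq:weights}
rs\,\cQ(rX,sY)\le\frac{r+s}2\,\cM(X,Y).
\end{equation}
\end{lemm}

The following notation is fixed through Section~\ref{sec:output}. Let $\cN$ be a nonconstant channel, let $\chi=\chi(\cN)>0$, and let $\sigma$ attain the minimum in \eqref{eq:radius}. Every output is supported on the support of $\sigma$. We restrict $B$ to that subspace, so that $\sigma>0$ and
\begin{equation}\label{eq:center}
D(N\|\sigma)\le\chi\qquad\text{for every output state $N$ of $\cN$}.
\end{equation}
By continuity, it suffices to bound $I(R:B)_\omega$ for inputs $\rho=\sum_{i=1}^{d_A}r_i\ketbra ii$ with all $r_i>0$. We set
\[
J_{ij}=\cN(\ketbra ij),\qquad N_i=J_{ii},\qquad
\omega=\sum_{i,j}\sqrt{r_ir_j}\,\ketbra ij\otimes J_{ij}.
\]
The marginal of $\omega$ on $R$ is $\rho$. Therefore, for every $W>0$ on $B$,
\begin{equation}\label{eq:mutual}
I(R:B)_\omega=D(\omega\|\rho\otimes W)-D(\cN(\rho)\|W)\le D(\omega\|\rho\otimes W).
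\end{equation}
Given matrices $W_i>0$ on $B$, define
\begin{equation}\label{eq:T}
\tau=\sum_ir_i\ketbra ii\otimes W_i,\qquad
\cA_{ij}=r_ir_j\,\cQ(r_iW_i,r_jW_j),\qquad
T_{ij}=\ip{J_{ij}}{\cA_{ij}(J_{ij})}.
\end{equation}

\begin{lemm}[Block estimate]\label{lem:block}
For all $W_i>0$,
\begin{equation}\label{eq:block}
D(\omega\|\tau)\le\sum_ir_i\norm{N_i-W_i}_{W_i}^2+\sum_{i<j}2T_{ij},
\qquad
2T_{ij}\le(r_i+r_j)\norm{J_{ij}}_{W_i,W_j}^2.
\end{equation}
\end{lemm}

\begin{proof}
Since $\tau$ is block diagonal, $\cL_v(\tau)$ acts on the $(i,j)$ block as $\cL_v(r_iW_i,r_jW_j)$. Thus $\cQ(\tau)$ acts there as $\cQ(r_iW_i,r_jW_j)$, and Lemma~\ref{lem:quadratic} gives
\[
D(\omega\|\tau)\le\sum_i\ip{N_i-W_i}{\cA_{ii}(N_i-W_i)}+\sum_{i\ne j}T_{ij}.
\]
We have $T_{ji}=T_{ij}$ because $J_{ji}=J_{ij}^*$ and $k$ is symmetric. Both claims now follow from Lemma~\ref{lem:weights}.
\end{proof}

\section{Two ensemble estimates}\label{sec:ensembles}

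We begin with some elementary lower bounds on the relative entropy. For $a>1$, let
\[
g(a)=\int_0^1\frac{1-u}{1-u+au}\dd u=\frac{a\log a-a+1}{(a-1)^2}.
\]
Jensen's inequality for the density $2(1-u)$ gives $g(a)\ge3/(2a+4)$. If $Y\le W$ and $X\le aW$, then $(1-u)Y+uX\le(1-u+au)W$. Hence \eqref{eq:lift} yields the following form of \cite[Lemma~2.2]{GaoRouze}:
\begin{equation}\label{eq:lower}
D(X\|Y)\ge\frac3{2a+4}\,\norm{X-Y}_W^2
\qquad(0<Y\le W,\quad 0\le X\le aW).
\end{equation}
Next, for an output state $N$ and a Hermitian $H$, nonnegativity of $D(N\|e^{\log\sigma+H})$ and \eqref{eq:center} give
\begin{equation}\label{eq:variational}
\chi\ge\Tr[NH]-\Tr e^{\log\sigma+H}+1.
\end{equation}
Take $H=\log(1+t)\,\Pi$ for a projection $\Pi$ and $t>0$. The Golden--Thompson inequality bounds the exponential term by $1+t\Tr[\sigma\Pi]$. Optimizing over $\Pi$, we obtain
\begin{equation}\label{eq:excess}
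\Tr\bigl(\log(1+t)\,N-t\sigma\bigr)_+\le\chi.
\end{equation}

In the rest of this section, $(p_i)$ is a probability vector, $\bar N=\sum_ip_iN_i$, and the matrices $W_i$ satisfy
\begin{equation}\label{eq:dominate}
\sigma\le W_i,\qquad N_i\le\tfrac32W_i,\qquad \bar N\le\tfrac32W_i.
\end{equation}
The first ensemble is spread over all input levels and is efficient for comparable Schmidt weights. The use of low moments of a random vector is familiar from bounds on distinguishability norms \cite{AE,MWW}; here \eqref{eq:lift} makes it available for the relative entropy.

\begin{lemm}[Random-phase ensemble]\label{lem:phase}
Under \eqref{eq:dominate},
\begin{equation}\label{eq:phase}
\sum_{i\ne j}p_ip_j\norm{J_{ij}}_{W_i,W_j}^2\le\frac{15}4\,\chi.
\end{equation}
\end{lemm}

\begin{proof}
Let the $z_i$ be independent and uniform on the unit circle, and let $N_z$ be the output for the input vector $\sum_i\sqrt{p_i}\,z_i|i\rangle$. The block matrix $(J_{ij})$ is positive semidefinite, so $J_{ij}=V_iV_j^*$ for suitable rectangular matrices $V_i$. Then $N_z=V_zV_z^*$ with $V_z=\sum_\ell\sqrt{p_\ell}\,z_\ell V_\ell$.

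For arbitrary matrices $K_{ij}$ on $B$, put $K_z=\sum_{i\ne j}z_i\bar z_jK_{ij}$. We have
\[
V_z^*K_z=\sum_j\bar z_j\sum_{i\ne j}\sqrt{p_i}\,V_i^*K_{ij}
+\sum_i\sum_{j,\ell\ne i}z_i\bar z_j\bar z_\ell\,\sqrt{p_\ell}\,V_\ell^*K_{ij}.
\]
Distinct monomials are orthonormal. Each monomial in the second sum comes from at most two triples $(i,j,\ell)$, and none occurs in the first sum. The Cauchy--Schwarz inequality and $\sum_ip_i=1$ therefore give
\begin{align*}
\E\Tr[K_z^*N_zK_z]
&\le\sum_{i\ne j}\norm{V_i^*K_{ij}}_2^2+2\sum_{i\ne j}\sum_\ell p_\ell\norm{V_\ell^*K_{ij}}_2^2\\
&=\sum_{i\ne j}\Tr[K_{ij}^*(N_i+2\bar N)K_{ij}].
\end{align*}
Applying this to $K_z^*$ gives $\E\Tr[K_zN_zK_z^*]\le\sum_{i\ne j}\Tr[K_{ij}(N_j+2\bar N)K_{ij}^*]$.

Fix $u,v\in(0,1)$, and set $S_z=(1-u)\sigma+uN_z$ and $c_u=1-u+\frac92u$. By linearity of $\cL_v$ and \eqref{eq:dominate},
\begin{equation}\label{eq:third}
\E\ip{K_z}{\cL_v(S_z)(K_z)}\le c_u\sum_{i\ne j}\ip{K_{ij}}{\cL_v(W_i,W_j)(K_{ij})}.
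\end{equation}
Orthogonality of the monomials also gives $\E\ip{K_z}{N_z-\sigma}=\sum_{i\ne j}\sqrt{p_ip_j}\,\ip{K_{ij}}{J_{ij}}$. Now use
\[
\ip{\Delta}{\cL_v(S_z)^{-1}(\Delta)}\ge2\operatorname{Re}\ip{K_z}{\Delta}-\ip{K_z}{\cL_v(S_z)(K_z)}
\]
with $\Delta=N_z-\sigma$ and $K_{ij}=c_u^{-1}\sqrt{p_ip_j}\,\cL_v(W_i,W_j)^{-1}(J_{ij})$. Together with \eqref{eq:third}, this yields
\[
\E\ip{N_z-\sigma}{\cL_v(S_z)^{-1}(N_z-\sigma)}
\ge\frac1{c_u}\sum_{i\ne j}p_ip_j\ip{J_{ij}}{\cL_v(W_i,W_j)^{-1}(J_{ij})}.
\]
Multiply by $1-u$ and integrate over $u$ and $v$. By \eqref{eq:lift} and \eqref{eq:center},
\[
\chi\ge\E D(N_z\|\sigma)\ge g(9/2)\sum_{i\ne j}p_ip_j\norm{J_{ij}}_{W_i,W_j}^2.
\]
Finally, $\log(9/2)>1.504$ implies $g(9/2)>3.268/12.25>4/15$.
\end{proof}

The second ensemble uses two input levels and is efficient when their Schmidt weights are far apart. We measure how close the weights are by
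\[
x_{ij}=\frac{2\sqrt{r_ir_j}}{r_i+r_j}\in(0,1].
\]
We use Stahl's theorem \cite{Stahl}, formerly the Bessis--Moussa--Villani conjecture, in the following form. For Hermitian $G$ and $H$, there is a positive measure $\mu$, supported in the convex hull of the spectrum of $H$, such that
\begin{equation}\label{eq:stahl}
\Tr e^{G+\lambda H}=\int e^{\lambda\xi}\dd\mu(\xi),\qquad\lambda\in\mathbb R.
\end{equation}

\begin{lemm}[Two-level ensemble]\label{lem:pair}
Under \eqref{eq:dominate}, for $i\ne j$,
\begin{equation}\label{eq:pair}
2T_{ij}\le(4+x_{ij}^2)(r_i+r_j)\,\chi.
\end{equation}
\end{lemm}

\begin{proof}
Let $K=\cA_{ij}(J_{ij})$, so that $\ip K{J_{ij}}=\ip K{\cA_{ij}^{-1}(K)}=T_{ij}$. We first bound $K$ in two norms. The matrix $\Omega=\cQ(\tau)(\omega)$ is positive semidefinite, and its diagonal blocks satisfy $\Omega_{\ell\ell}=\cQ(W_\ell)(N_\ell)\le\frac32I$. Hence $\norm{\Omega_{ij}}\le\frac32$. Since $K=\sqrt{r_ir_j}\,\Omega_{ij}$,
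\begin{equation}\label{eq:K-operator}
\norm K\le\tfrac32\sqrt{r_ir_j}.
\end{equation}
Lemma~\ref{lem:weights} and $W_i,W_j\ge\sigma$ give $\cA_{ij}\le\frac12(r_i+r_j)\cM(\sigma)$. Taking inverses, we find
\begin{equation}\label{eq:K-quadratic}
\ip K{\cM(\sigma)^{-1}(K)}\le\tfrac12(r_i+r_j)\,T_{ij}.
\end{equation}

Let $z$ be uniform on the fourth roots of unity, and let $N_z$ be the output for the input vector $(|i\rangle+z|j\rangle)/\sqrt2$. Set
\[
\gamma=1+\frac{x_{ij}^2}4,\qquad t=\frac1{\gamma(r_i+r_j)},\qquad H_z=t(\bar zK+zK^*).
\]
Since $N_z=\frac12(N_i+N_j+\bar zJ_{ij}+zJ_{ij}^*)$ and $\E z=\E z^2=0$, we have $\E\Tr[N_zH_z]=tT_{ij}$.

By \eqref{eq:K-operator}, $\norm{H_z}\le\frac32x_{ij}\le\frac32$. For $|\xi|\le\frac32x_{ij}$, the power series of $\cosh$ gives
\[
\cosh\xi-1\le\frac{\xi^2}2+\frac{\xi^4}{24\,(1-\xi^2/30)}
\le\frac{\xi^2}2\Bigl(1+\frac{\xi^2}9\Bigr)\le\frac\gamma2\,\xi^2.
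\]
Apply \eqref{eq:stahl} with $G=\log\sigma$ and $H=H_z$. The measure has total mass one. Differentiating twice at $\lambda=0$ shows that its second moment is $\ip{H_z}{\cM(\sigma)^{-1}(H_z)}$. As $H_{-z}=-H_z$, it follows that
\[
\E\Tr e^{\log\sigma+H_z}-1
\le\frac\gamma2\,\E\ip{H_z}{\cM(\sigma)^{-1}(H_z)}
=\gamma t^2\ip K{\cM(\sigma)^{-1}(K)}
\le\frac t2\,T_{ij},
\]
where the last step is \eqref{eq:K-quadratic}. Averaging \eqref{eq:variational} over $z$ now gives $\chi\ge tT_{ij}/2$, which is \eqref{eq:pair}.
\end{proof}

\section{The sharp input-dimension bound}\label{sec:input}

\begin{theo}[Input dimension]\label{thm:input}
Every channel $\cN$ with input dimension $d_A$ satisfies
\begin{equation}\label{eq:input}
C_E(\cN)\le(4d_A+6)\,\chi(\cN).
\end{equation}
\end{theo}

\begin{proof}
Both sides vanish for a constant channel, so we work in the setting of Section~\ref{sec:block}. Choose
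\[
Z=\sum_i\sqrt{r_i},\qquad p_i=\frac{\sqrt{r_i}}Z,\qquad
W_i=\sigma+\bigl(\tfrac23N_i-\sigma\bigr)_++\bigl(\tfrac23\bar N-\sigma\bigr)_+.
\]
These matrices satisfy \eqref{eq:dominate}. By \eqref{eq:mutual} and the block-diagonal form of $\tau$,
\begin{equation}\label{eq:change}
I(R:B)_\omega\le D(\omega\|\rho\otimes\sigma)
=D(\omega\|\tau)+\sum_ir_i\bigl(D(N_i\|\sigma)-D(N_i\|W_i)\bigr).
\end{equation}

We first treat the diagonal blocks. Put $P_i=W_i-\sigma$. Both $N_i$ and $\bar N$ are output states, and $\frac23<\log2$. Thus \eqref{eq:excess} with $t=1$ gives $\Tr P_i\le2\chi$. Since $0\le P_i\le W_i$, we have $\cM(W_i)(P_i)\le I$, and hence $\norm{P_i}_{W_i}^2\le2\chi$. Two applications of \eqref{eq:lower} with $a=\frac32$ give
\[
\norm{N_i-\sigma}_{W_i}^2\le\tfrac73\chi,\qquad
D(N_i\|W_i)\ge\tfrac37\norm{N_i-W_i}_{W_i}^2.
\]
In particular, $\norm{N_i-W_i}_{W_i}^2\le2(\frac73+2)\chi=\frac{26}3\chi$. Inserting Lemma~\ref{lem:block} into \eqref{eq:change}, we obtain
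\begin{equation}\label{eq:reduction}
I(R:B)_\omega\le\Bigl(1+\frac47\cdot\frac{26}3\Bigr)\chi+\sum_{i<j}2T_{ij}
\le6\chi+\sum_{i<j}2T_{ij}.
\end{equation}

Each off-diagonal term is now shared between the two ensembles in the proportions $x_{ij}$ and $1-x_{ij}$. The second inequality in \eqref{eq:block} and Lemma~\ref{lem:phase} give
\begin{equation}\label{eq:share}
\sum_{i<j}2x_{ij}T_{ij}
\le\sum_{i\ne j}\sqrt{r_ir_j}\,\norm{J_{ij}}_{W_i,W_j}^2
\le\frac{15}4Z^2\chi,
\end{equation}
where $Z^2=1+\sum_{i<j}(r_i+r_j)x_{ij}$. Lemma~\ref{lem:pair} bounds the remaining shares, so
\[
\sum_{i<j}2T_{ij}\le\frac{15}4\chi
+\chi\sum_{i<j}(r_i+r_j)\Bigl(\frac{15}4x_{ij}+(1-x_{ij})(4+x_{ij}^2)\Bigr).
\]
For $x\ge0$,
\[
\frac{15}4x+(1-x)(4+x^2)=4-x\Bigl(x-\frac12\Bigr)^2\le4,
\]
and $\sum_{i<j}(r_i+r_j)=d_A-1$. Therefore \eqref{eq:reduction} gives
\[
I(R:B)_\omega\le\Bigl(6+\frac{15}4+4(d_A-1)\Bigr)\chi\le(4d_A+6)\chi.
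\]
Maximizing over $\rho$ proves \eqref{eq:input}.
\end{proof}

\begin{remark}[Maximally entangled inputs]
If $\rho=I/d_A$, then every $x_{ij}$ equals one and $Z^2=d_A$. In this case \eqref{eq:reduction} and \eqref{eq:share} give $I(R:B)_\omega\le(\frac{15}4d_A+6)\chi$. The slope $4$ therefore cannot be approached with uniform Schmidt weights.
\end{remark}

\section{The output dimension}\label{sec:output}

For the second bound, a single reference matrix serves all blocks, and Lemma~\ref{lem:block} again supplies the leading constant.

\begin{theo}[Output dimension]\label{thm:output}
Every channel $\cN$ with output dimension $d_B$ satisfies
\begin{equation}\label{eq:output}
C_E(\cN)\le\bigl(2d_B^2+2d_B^{3/2}\bigr)\,\chi(\cN).
\end{equation}
\end{theo}

\begin{proof}
The coefficient increases with $d_B$, so the restriction to the support of $\sigma$ is harmless. For $t>0$, let
\[
\varepsilon=\chi/t,\qquad W=\sigma+\varepsilon I,\qquad
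\cE(X)=\cN(X)-\Tr[X]\,\sigma.
\]
By \eqref{eq:excess}, every output state satisfies
\[
N\le\frac t{\log(1+t)}\,W\le\Bigl(1+\frac t2\Bigr)W.
\]
Hence \eqref{eq:lower} gives
\begin{equation}\label{eq:beta}
\norm{\cE(\varphi)}_W^2\le\beta\coloneqq\Bigl(2+\frac t3\Bigr)\chi
\qquad\text{for every input state $\varphi$}.
\end{equation}

Choose a basis $G_1,\dots,G_{d_B^2-1}$ of the traceless Hermitian matrices on $B$ that is orthonormal for $\norm{\cdot}_W$. Then $\cE(X)=\sum_\alpha\Tr[H_\alpha X]\,G_\alpha$ with Hermitian $H_\alpha$. Evaluating \eqref{eq:beta} on the eigenvectors of $H_\alpha$ shows that $\norm{H_\alpha}^2\le\beta$. Consequently,
\begin{equation}\label{eq:coordinates}
\sum_{i,j}\frac{r_i+r_j}2\,\norm{\cE(\ketbra ij)}_W^2
=\sum_\alpha\Tr[\rho H_\alpha^2]\le(d_B^2-1)\beta.
\end{equation}

Apply \eqref{eq:mutual} and Lemma~\ref{lem:block} with all $W_i=W$. We have $J_{ij}=\cE(\ketbra ij)$ for $i\ne j$, whereas $N_i-W=\cE(\ketbra ii)-\varepsilon I$. Expanding the diagonal terms and using \eqref{eq:coordinates} gives
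\begin{align*}
I(R:B)_\omega
&\le(d_B^2-1)\beta-2\ip{\varepsilon I}{\cM(W)(\cE(\rho))}+\norm{\varepsilon I}_W^2\\
&\le(d_B^2-1)\beta+\norm{\cE(\rho)}_W^2+2\norm{\varepsilon I}_W^2.
\end{align*}
Here $\norm{\varepsilon I}_W^2=\varepsilon^2\Tr W^{-1}\le\varepsilon d_B$. Together with \eqref{eq:beta}, this yields
\[
I(R:B)_\omega\le\Bigl(2d_B^2+\frac{t\,d_B^2}3+\frac{2d_B}t\Bigr)\chi.
\]
The choice $t=2d_B^{-1/2}$ proves \eqref{eq:output}.
\end{proof}

\section{Optimality of the coefficients}\label{sec:lower}

The gain of the qubit amplitude damping channel tends to $4$ under strong damping \cite{BSST02}. The channels below realize a gain of $4$ on many transitions at once. Each coherence between a distinguished input level and another input level is mapped to its own pair of output levels.

\begin{prop}[Extremal channels]\label{prop:lower}
Let $d_A,d_B\ge2$ and $n=\min\{d_A-1,\binom{d_B}2\}$. Then $\mathsf G(d_A,d_B)\ge4n$, and entanglement-breaking channels suffice for this bound.
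\end{prop}

\begin{proof}
Label the input basis by $0,\dots,d_A-1$. For $0<\theta<1$, let $\sigma=\diag(s_1,\dots,s_{d_B})$ be the state with $s_a$ proportional to $\theta^a$. Choose distinct pairs $(a_j,b_j)$ with $a_j>b_j$ for $j=1,\dots,n$, and define
\[
F_j=\frac{\ketbra{a_j}{b_j}}{\sqrt{m(s_{a_j},s_{b_j})}},\qquad
\cF(X)=\sum_{j=1}^n\bigl(\langle0|X|j\rangle F_j+\langle j|X|0\rangle F_j^*\bigr).
\]
The matrices $F_j,F_j^*$ are traceless and orthonormal for $\norm{\cdot}_\sigma$. Put $\cN_\lambda(X)=\Tr[X]\,\sigma+\lambda\cF(X)$.

Take an informationally complete measurement $(M_y)$ and Hermitian matrices $\tilde M_y$ such that $X=\sum_y\Tr[M_yX]\,\tilde M_y$ for all $X$. Then
\[
\cN_\lambda(X)=\sum_y\Tr[M_yX]\,\bigl(\sigma+\lambda\cF(\tilde M_y)\bigr).
\]
For small $\lambda>0$, the matrices in parentheses are states. Thus $\cN_\lambda$ is a nonconstant entanglement-breaking channel, and $C(\cN_\lambda)=\chi(\cN_\lambda)$ by Shor's theorem \cite{Shor}.

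If $-\eta Y\le X-Y\le\eta Y$ with $\eta<1$, then \eqref{eq:lift} gives
\begin{equation}\label{eq:local}
\frac{\norm{X-Y}_Y^2}{2(1+\eta)}\le D(X\|Y)\le\frac{\norm{X-Y}_Y^2}{2(1-\eta)}.
\end{equation}
For a unit vector $\psi$,
\[
\norm{\cF(\ketbra\psi\psi)}_\sigma^2=2|\psi_0|^2\sum_{j=1}^n|\psi_j|^2\le\frac12.
\]
By convexity, pure inputs suffice for the maximum in \eqref{eq:radius}. Hence, for fixed $\theta$ and $\lambda\downarrow0$,
\begin{equation}\label{eq:C-small}
C(\cN_\lambda)\le\frac{\lambda^2}4+O(\lambda^3).
\end{equation}

For the assisted capacity, let $0<r<1/n$ and $r_0=1-nr$. Use the input $\rho=\diag(r_0,r,\dots,r)$ on the levels $0,\dots,n$. Then $\cN_\lambda(\rho)=\sigma$ and
\[
\omega-\rho\otimes\sigma=\lambda\sqrt{r_0r}\sum_{j=1}^n\bigl(\ketbra0j\otimes F_j+\ketbra j0\otimes F_j^*\bigr).
\]
By \eqref{eq:local} and \eqref{eq:C-small},
\[
\liminf_{\lambda\downarrow0}\frac{C_E(\cN_\lambda)}{C(\cN_\lambda)}
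\ge4r_0r\sum_{j=1}^n\frac{m(r_0s_{a_j},rs_{b_j})}{m(s_{a_j},s_{b_j})}.
\]
With $\zeta=s_{a_j}/s_{b_j}\le\theta$, the $j$th quotient is
\[
\frac{\log\bigl(r/(r_0\zeta)\bigr)}{\log(1/\zeta)}\cdot\frac{1-\zeta}{r-r_0\zeta}
\longrightarrow\frac1r\qquad(\theta\downarrow0).
\]
Therefore $\mathsf G(d_A,d_B)\ge4nr_0$. Letting $r\downarrow0$ completes the proof.
\end{proof}

Since $C\ge\chi$, Theorems~\ref{thm:input} and~\ref{thm:output} and Proposition~\ref{prop:lower} together prove \eqref{eq:main}.

\begin{remark}[Lower-order terms]
We do not determine $\mathsf G$ exactly at fixed dimensions. The lower bound in \eqref{eq:main} is not exact for qubits: it gives $4$, while Holevo's depolarizing channel has gain greater than $5$ \cite{Holevo02}.
\end{remark}

\appendix

\section{Proof of the quadratic entropy bound}\label{app:quadratic}

Since $\cQ(Y)$ is self-adjoint and $\cQ(Y)(Y)=I$, the right side of \eqref{eq:quadratic} equals $\ip X{\cQ(Y)(X)}-2\Tr X+\Tr Y$. It therefore suffices to show that
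\begin{equation}\label{eq:reduced}
\ip X{\cQ(Y)(X)}\ge\Tr X+\Tr[X(\log X-\log Y)].
\end{equation}
Write $X=\sum_\nu\lambda_\nu\Pi_\nu$ with $\lambda_\nu>0$ and mutually orthogonal rank-one projections $\Pi_\nu$. The right side of \eqref{eq:reduced} is additive over this decomposition. The cross terms $\ip{\Pi_\nu}{\cQ(Y)(\Pi_{\nu'})}$ on the left are nonnegative, because $\cQ(Y)$ preserves positivity. We may thus assume that $X=\lambda\Pi$ has rank one.

Let $y_a$ be the eigenvalues of $Y$, and let $\pi_a$ be the diagonal entries of $\Pi$ in the corresponding eigenbasis. Then $\sum_a\pi_a=1$ and
\[
\ip X{\cQ(Y)(X)}=\lambda^2\sum_{a,b}\pi_a\pi_b\,k(y_a,y_b).
\]
By \eqref{eq:kernels}, the kernel $k$ has nonnegative energy on the signed measure $\sum_a\pi_a\delta_{y_a}-\delta_\lambda$. As $k(\lambda,\lambda)=1/\lambda$, this gives
\begin{equation}\label{eq:energy}
\ip X{\cQ(Y)(X)}\ge\lambda\sum_a\pi_a\bigl(2\lambda\,k(y_a,\lambda)-1\bigr).
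\end{equation}
Jensen's inequality in the definition of $m$ gives $m(y,\lambda)\ge2/(y+\lambda)$. Hence
\[
2\lambda\,k(y,\lambda)
=2+\log\frac\lambda y+y\Bigl(m(y,\lambda)-\frac2{y+\lambda}\Bigr)
\ge2+\log\frac\lambda y.
\]
Substitution into \eqref{eq:energy} yields the lower bound $\lambda+\lambda\sum_a\pi_a\log(\lambda/y_a)$. This is the right side of \eqref{eq:reduced}, and Lemma~\ref{lem:quadratic} follows.

\section{Proof of the removal of weights}\label{app:weights}

The two sides of \eqref{eq:weights} are diagonal in a common basis of the matrix space. So it is enough to prove, for numbers $x,y>0$, that
\begin{equation}\label{eq:scalar}
\frac{r+s}{rs}\,m(x,y)-m(rx,sy)\ge\frac2{rx+sy}.
\end{equation}
Put $\ell(v)=(1-v)rx+vsy$ and $w(v)=(1-v)r+vs$. Partial fractions give
\[
\int_0^1\frac{\mathrm dv}{\ell(v)\,w(v)}=\frac{m(x,y)}{rs},
\qquad
\int_0^1\frac{\mathrm dv}{\ell(v)}=m(rx,sy),
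\]
with coinciding arguments covered by continuity. Since $r+s=w(v)+w(1-v)$, the left side of \eqref{eq:scalar} equals
\[
\int_0^1\frac{w(1-v)}{w(v)}\,\frac{\mathrm dv}{\ell(v)}.
\]
Average the integrand with its reflection under $v\mapsto1-v$. Two applications of the arithmetic--geometric mean inequality bound this average from below by
\[
\frac1{\sqrt{\ell(v)\,\ell(1-v)}}\ge\frac2{\ell(v)+\ell(1-v)}=\frac2{rx+sy}.
\]
This proves \eqref{eq:scalar}, and hence Lemma~\ref{lem:weights}.

\end{document}
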